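\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CAT}{\mathrm{CAT}}

\title[A counting proof of the Liu--Wang theorem]{A counting proof of the Liu--Wang theorem on $\CAT(-1)$ actions with small critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Wang proved that if the Poincar\'e series of a finitely generated, non-elementary discrete group acting on a proper $\CAT(-1)$ space converges at some $\alpha\le 1$, then the limit set is a Cantor set of zero $\alpha$-dimensional Hausdorff measure, whose dimension is the critical exponent. We give a short proof, which projects the orbit onto a large ball and counts disjoint unit balls. It bounds the covering numbers of the limit set by a tail of the Poincar\'e series, and so it determines the box dimension as well.
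\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, $\Ga$ is a discrete group of isometries of a proper $\CAT(-1)$ space $(X,d)$, the point $o\in X$ is fixed, and $|x|=d(o,x)$. The Poincar\'e series and the critical exponent of $\Ga$ are
\[
P_\Ga(s,o)=\sum_{\gamma\in\Ga}e^{-s|\gamma o|},
\qquad
\delta(\Ga)=\inf\{s>0:P_\Ga(s,o)<\infty\}.
\]
We give a new proof of the following result \cite[Theorem 1.1]{LW26}, in which the limit set $\Lambda(\Ga)$ carries the visual metric $\rho_o$.

\begin{theorem}[Liu--Wang]\label{thm:main}
Assume that $\Ga$ is finitely generated and non-elementary, and that $P_\Ga(\alpha,o)<\infty$ for some $0<\alpha\le1$. Then
\[
\mathcal H^\alpha\bigl(\Lambda(\Ga)\bigr)=0.
\]
Moreover, $\Lambda(\Ga)$ is homeomorphic to the Cantor set, and $\dim_{\mathcal H}\Lambda(\Ga)=\delta(\Ga)$.
\end{theorem}

We derive it from a single inequality, in which $\alpha$ does not appear. Let $N(r)$ be the least number of sets of diameter at most $r$ needed to cover $\Lambda(\Ga)$.

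\begin{theorem}\label{thm:cover}
Let $S$ be a finite symmetric generating set of $\Ga$. Put $L=\max_{s\in S}|so|$ and $C=Le^{L+2}$. Then for every $t\ge0$,
\[
N(e^{-t})\le C\sum_{\gamma\in\Ga,\ |\gamma o|>t}e^{t-|\gamma o|}.
\]
\end{theorem}

\begin{remark}\label{rem:box}
Under the hypotheses of Theorem \ref{thm:main} we obtain $r^\alpha N(r)\to0$ as $r\to0$, which is stronger than the vanishing of $\mathcal H^\alpha$. It follows that the box dimension of $\Lambda(\Ga)$ exists and equals $\delta(\Ga)$. For geometrically finite Kleinian groups, this equality is due to Stratmann and Urba\'nski \cite{SU96}.
\end{remark}

\begin{remark}
Liu and Wang apply Theorem \ref{thm:main} to show that a finitely generated, torsion-free $\Ga$ with $\delta(\Ga)<1$ is free and geometrically finite, which settles a question of Kapovich. Hou \cite{Hou26} extends this application to accessible groups. Those deductions are not reproved here.
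\end{remark}

The earlier works closest to our argument are the following.
\begin{itemize}
\item Liu and Wang \cite{LW26} use thin ideal triangles to attach a limit point to each group element. They show that a spanning tree of the Cayley graph then has finite $\alpha$-energy, map the boundary of the tree onto $\Lambda(\Ga)$, and cover $\Lambda(\Ga)$ by the images of the boundaries of subtrees. We take from them the idea of bounding lengths of Cayley paths by the Poincar\'e series.

\item Hou \cite[Theorem 1.2 and Corollary 1.6]{Hou26} keeps the attached limit points but dispenses with the tree. His cover consists of the cluster sets of the components that remain when finitely many vertices are deleted from the Cayley graph. Packing numbers occur in his work as lower bounds for the number of infinite components.

\item That a Cayley edge at $\gamma$ has size $O(e^{-|\gamma o|})$ when seen from $o$ is already used by Floyd \cite{Flo80}. It is also the content of \cite[Lemma 3.3]{LW26}. Our version, Lemma \ref{lem:contract}, is the standard contraction property of the projection onto a ball.

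\item A connected graph through many well-separated points must be long. This classical principle is used by Kozma, Lotker and Stupp \cite{KLS06} to bound box dimension by means of spanning trees. Falk and Matsuzaki \cite{FM15} express the upper box dimension of a Kleinian limit set through separated sets in its convex hull.
\end{itemize}

\subsection*{The structure of the proof}
We work at one scale, inside $X$. Project the orbit radially onto the ball of radius $t+2$ about $o$. Covering $\Lambda(\Ga)$ at scale $e^{-t}$ amounts to counting disjoint unit balls centered at projected orbit points on the bounding sphere. The Cayley graph is connected, so a projected path leads from each center to $o$, and it has to leave the unit ball. Thus each ball uses up a definite part of the sum in Theorem \ref{thm:cover}.

Only finite paths occur. No limit points are attached to group elements, and there are no trees, ends, cluster sets or boundary maps. The statement on Hausdorff measure is proved directly from the $\CAT(-1)$ inequality. For the other two conclusions we quote the same standard facts as \cite{LW26}; they are stated in Section \ref{sec:limit}.

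\section{$\CAT(-1)$ geometry}\label{sec:geometry}

\subsection{Visual metric}
For $x\in\overline X=X\cup\partial_\infty X$, let $c_x:[0,\infty)\to X$ be the unit-speed geodesic from $o$ to $x$. If $x\in X$, we keep $c_x$ constant after it reaches $x$. For $R>0$, the \emph{radial projection} onto the closed ball of radius $R$ about $o$ is
\[
\pi_R(x)=c_x(R).
\]
By the definition of the cone topology \cite[Chapter II.8]{BH99}, if points $x_n\in X$ converge to $\xi\in\partial_\infty X$, then $|x_n|\to\infty$ and $\pi_R(x_n)\to\pi_R(\xi)$.

The visual metric on $\partial_\infty X$ is given by
\[
\rho_o(\xi,\eta)=e^{-(\xi,\eta)_o},
\qquad
(\xi,\eta)_o=\lim_{T\to\infty}\Bigl(T-\tfrac12 d\bigl(c_\xi(T),c_\eta(T)\bigr)\Bigr);
\]
see \cite{Bou95}. For $T\ge R$, the triangle inequality gives
\[
d\bigl(c_\xi(T),c_\eta(T)\bigr)\le 2(T-R)+d\bigl(\pi_R(\xi),\pi_R(\eta)\bigr),
\]
and therefore
\begin{equation}\label{eq:visual}
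\rho_o(\xi,\eta)\le \exp\Bigl(\tfrac12 d\bigl(\pi_R(\xi),\pi_R(\eta)\bigr)-R\Bigr).
\end{equation}

\subsection{Limit sets}\label{sec:limit}
The limit set is the compact set $\Lambda(\Ga)=\overline{\Ga o}\cap\partial_\infty X$, and $\Ga$ is non-elementary when this set has at least three points. For non-elementary $\Ga$ we use two published facts.
\begin{enumerate}
\item[(A)] The set $\Lambda(\Ga)$ has no isolated points \cite{Tuk94}.
\item[(B)] The conical limit set, a subset of $\Lambda(\Ga)$, has Hausdorff dimension $\delta(\Ga)$. In particular, $\dim_{\mathcal H}\Lambda(\Ga)\ge\delta(\Ga)$. This is the theorem of Bishop and Jones \cite{BJ97}, in the generality of \cite[Theorem 1.2.1]{DSU17}.
\end{enumerate}
We also use Brouwer's theorem that a nonempty, compact, totally disconnected metric space without isolated points is homeomorphic to the Cantor set.

\subsection{Hausdorff dimension}
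Covers by sets of diameter at most $r$ are admissible in the definition of Hausdorff measure, so for every $\beta>0$,
\begin{equation}\label{eq:haus}
\mathcal H^\beta\bigl(\Lambda(\Ga)\bigr)\le\liminf_{r\to0}r^\beta N(r).
\end{equation}
The lower and upper box dimensions of $\Lambda(\Ga)$ are the lower and upper limits of $\log N(r)/\log(1/r)$ as $r\to0$. By \eqref{eq:haus}, both are at least $\dim_{\mathcal H}\Lambda(\Ga)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The projection map $\pi_R$}

\begin{lemma}\label{lem:contract}
If $x,y\in X$ and $d(x,y)\le L$, then for every $R>0$,
\[
d\bigl(\pi_R(x),\pi_R(y)\bigr)\le Le^{R+L-|x|}.
\]
\end{lemma}

\begin{proof}
The points $\pi_R(x)$ and $\pi_R(y)$ lie on the sides $[o,x]$ and $[o,y]$ of the triangle $oxy$. Their comparison points in $\HH^2$ are the radial projections of the comparison vertices. By the $\CAT(-1)$ inequality we may therefore assume that $X=\HH^2$.

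In polar coordinates about $o$, the metric is $dr^2+\sinh^2 r\,d\theta^2$, and $\pi_R(r,\theta)=(\min\{r,R\},\theta)$. So $\pi_R$ multiplies lengths by $1$ where $r\le R$, and by at most $\sinh R/\sinh r$ where $r\ge R$. In both cases the factor is at most $e^{R-r}$. The segment $[x,y]$ has length at most $L$, and $r\ge|x|-L$ along it. Hence its image has length at most $Le^{R+L-|x|}$.
\end{proof}

\subsection{Counting unit balls}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Put $R=t+2$ and $\pi=\pi_R$. The set
\[
Y=\{\pi(\gamma o):\gamma\in\Ga,\ |\gamma o|\ge R\}
\]
lies on the sphere of radius $R$ about $o$, which is compact. Choose a maximal subset $\{p_1,\dots,p_n\}\subset Y$ whose points are at distance at least $2$ from each other.

If $\xi\in\Lambda(\Ga)$, then $\pi(\xi)$ lies in the closure of $Y$, so by maximality it is within distance $2$ of some $p_i$. Thus the $n$ sets $\{\xi\in\Lambda(\Ga):d(\pi(\xi),p_i)\le2\}$ cover $\Lambda(\Ga)$. By \eqref{eq:visual}, each has diameter at most $e^{2-R}=e^{-t}$. Hence $N(e^{-t})\le n$.

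To bound $n$, consider the pairwise disjoint sets
\[
A_i=\{\gamma\in\Ga: d(\pi(\gamma o),p_i)<1\},\qquad 1\le i\le n.
\]
Every $\gamma\in A_i$ satisfies $|\gamma o|\ge|\pi(\gamma o)|>R-1>t$. In particular, the identity is not in $A_i$.

Fix $i$ and write $p_i=\pi(\gamma_0o)$, so that $\gamma_0\in A_i$. Follow a shortest path $\gamma_0,\gamma_1,\dots$ from $\gamma_0$ to the identity in the Cayley graph, where $\gamma_{k+1}\in\gamma_kS$. Let $\gamma_m$ be its first vertex outside $A_i$. Then $\gamma_0,\dots,\gamma_{m-1}$ are distinct elements of $A_i$, and $d(\gamma_ko,\gamma_{k+1}o)\le L$. Lemma \ref{lem:contract} gives
\[
1\le d\bigl(p_i,\pi(\gamma_mo)\bigr)
\le\sum_{k=0}^{m-1}d\bigl(\pi(\gamma_ko),\pi(\gamma_{k+1}o)\bigr)
\le C\sum_{\gamma\in A_i}e^{t-|\gamma o|}.
\]
Summing over $i$, we obtain $n\le C\sum_{|\gamma o|>t}e^{t-|\gamma o|}$.
\end{proof}

\subsection{Hausdorff measures}

\begin{proof}[Proof of Theorem \ref{thm:main}]
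Let $\beta\in(0,1]$ be any exponent with $P_\Ga(\beta,o)<\infty$. When $|\gamma o|>t$ we have $e^{t-|\gamma o|}\le e^{\beta(t-|\gamma o|)}$, because $\beta\le1$. So Theorem \ref{thm:cover} yields
\begin{equation}\label{eq:tail}
e^{-\beta t}N(e^{-t})\le C\sum_{|\gamma o|>t}e^{-\beta|\gamma o|}\longrightarrow0
\qquad(t\to\infty).
\end{equation}
By \eqref{eq:haus}, $\mathcal H^\beta(\Lambda(\Ga))=0$. The case $\beta=\alpha$ is the first assertion.

The exponents $\beta$ just considered have infimum $\delta(\Ga)$, since they include $\alpha$ and every number in $(\delta(\Ga),1]$. By \eqref{eq:tail}, the upper box dimension of $\Lambda(\Ga)$ is at most $\delta(\Ga)$. Together with (B), this shows that the Hausdorff dimension and both box dimensions equal $\delta(\Ga)$, which also proves Remark \ref{rem:box}.

Finally, $\beta=1$ is among these exponents, so $\mathcal H^1(\Lambda(\Ga))=0$. If $E\subset\Lambda(\Ga)$ is connected and $\xi\in E$, the $1$-Lipschitz function $\rho_o(\xi,\cdot)$ maps $E$ onto an interval that contains $0$ and has length zero. Hence $E=\{\xi\}$, and $\Lambda(\Ga)$ is totally disconnected. By (A) and Brouwer's theorem, it is homeomorphic to the Cantor set.
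\end{proof}

\end{document}
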